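\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\ev}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Sharp lower tails for hitting times\\ on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk on a weighted graph starts at a vertex $o$ and stops on a
set $z$. Vir\'ag bounded the probability that it stops early in terms of
the distance to $z$ and the weight of $z$, and found the correct
exponential rate. We determine the largest value of this probability up
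to absolute constant factors, for all times up to the square of the
distance. We also find its exact asymptotics, uniformly from the large
deviation range to the mean. Explicit weighted paths attain these
asymptotics.
\end{abstract}

\section{Introduction}

Let $G=(V,w)$ be a finite connected graph whose edges, loops allowed,
carry positive weights $w(x,y)=w(y,x)$. Put $w_x=\sum_y w(x,y)$ for a
vertex $x$ and $w_z=\sum_{x\in z}w_x$ for a set $z$. The random walk
steps from $x$ to $y$ with probability $w(x,y)/w_x$. Throughout, $o$ is a
vertex and $z$ is a set with
\[
 \dist(o,z)\ge n+1,\qquad n\ge1 .
\]
We write $T$ for the hitting time of $z$ from $o$, and $r$ for the
effective resistance between them. How large can $\pr(T\le m+1)$ be?

The benchmark is the walk on the integers whose odds of a step to the
right are $g:1$, where $g\ge1$. Let $T'$ be its passage time from $0$ to
$n$, and for integers $m\ge n$ set
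\[
 f(m)=\pr(T'=m),\quad F(m)=\pr(T'\le m),\quad v=\frac nm,\quad
 \mu=\frac m{\ev T'}=\frac mn\,\frac{g-1}{g+1}.
\]
Suppose that $g>1$ solves either $(g-1)^2g^{n-2}=2w_z/w_o$ or $g^n=w_zr$.
The main theorem of Vir\'ag (2002) says that $\ev T\ge\ev T'+1$ and that,
for $\mu\le1$,
\begin{equation}\label{virag}
 \pr(T\le m+1)\le e^{-nI_g(m/n)} .
\end{equation}
The right side is the Chernoff bound for $F(m)$. Vir\'ag showed that
(\ref{virag}) is sharp up to a factor $e^{o(n)}$ when $w_z/w_o$ is
exponential in $n$, and up to $n^{o(1)}$ when it is polynomial. We remove
these factors.

Let $P_a$ and $P_b$ be the suprema of $\pr(T\le m+1)$ over all graphs
satisfying, respectively,
\[
 \mbox{(a)}\quad w_z/w_o\le (n/m)^2g^n,\qquad\qquad
 \mbox{(b)}\quad w_zr\le g^n .
\]
In (b) we take $g>1$, since $w_zr>1$ always. Let $P_a^\circ$ be the
supremum over the graphs that satisfy (a) and have no loop at $o$.

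\begin{thm}\label{main}
{\rm(i)} For $n\le m\le n^2$ and all $g$, with absolute implied constants,
\[
 P_a\asymp F(m),\qquad P_b\asymp(1-g^{-n/2})F(m).
\]
{\rm(ii)} Let $n,m,g$ vary in any way such that
\begin{equation}\label{limit}
 m\equiv n \pmod 2,\qquad \mu\le1,\qquad m-n\to\infty,\qquad n^2/m\to\infty .
\end{equation}
Then $P_a^\circ\sim c_aF(m)$ and $P_b\sim c_b\,(1-g^{-n/2})F(m)$, where
\[
 c_a=\frac{1+v}2\Big(\frac{1+\mu}{1+\mu v}\Big)^{\mu},\qquad
 c_b=\mu^{-\mu}\Big(\frac{1+\mu}2\Big)^{1+\mu}.
\]
All the lower bounds are attained on weighted paths.
\end{thm}

For $m>n^2$ the probability $F(m)$ is bounded below. So either of (a),
(b) implies
\[
 \pr(T\le m+1)\le C\,\pr(T'\le m)\qquad\mbox{for every }m .
\]
Here and below $c,C$ are positive absolute constants. One cannot take
$C=1$ under (b). The path with two edges of weights $1,g-1$ has $n=1$,
$w_zr=g$ and $\pr(T>2j)=g^{-j}$, whereas
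$\pr(T'>2j)^{1/j}\to4g/(g+1)^2>1/g$.

The theorem does not give the suprema exactly at finite $n$, nor the
asymptotic constant in (a) when $o$ carries a loop. As $g\ge1$, its
sharpness in (a) concerns bounds on $w_z/w_o$ that are at least $(n/m)^2$.

At a fixed time, Carne (1985), sharpening Varopoulos (1985), compared any
reversible chain with the unbiased walk; Peyre (2008) gave a probabilistic
approach. Norris, Peres and Zhai (2017) and Chiclana (2026) study
nonconcentration of hitting times. To our knowledge (\ref{virag}) has
remained the best bound for the present problem. Theorem \ref{main} is
related to it as the theorem of Bahadur and Ranga Rao (1960) is related to
Chernoff's bound.

Vir\'ag deduces (\ref{virag}) from a comparison of Laplace transforms on
the real axis, which he proves by decomposing flows. Our main step is a
comparison in the complex plane. Write $g=e^{2b}$. If
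$\zeta=\cosh\omega/\cosh b$ with $\re\omega>0$, the analytic continuation
of $\ev\zeta^{-T'}$ equals $e^{n(b-\omega)}$. Let $S(\zeta)$ be the
rational function $\ev\zeta^{-T}$.

\begin{pro}\label{complex}
Assume {\rm(b)}, and let $\zeta$ lie on the ellipse $\re\omega=\alpha$,
where $\alpha\ge b$. Let $h$ be the distance from $0$ to the tangent line
at $\zeta$. Then
\[
 |S(\zeta)|\le h^{-1}\,|e^{n(b-\omega)}| .
\]
\end{pro}

For real $\zeta\ge1$ we have $h=\zeta$, and this is Vir\'ag's inequality.
The proof uses two known devices. One is an exponential weight, as in
Combes and Thomas (1973) and Davies (1987); see Bauer, Hua and Yau (2017)
for graphs. The other is to test an equation against $|u|^{q-2}\bar u$ and
reduce to two points, as in Liskevich and Perelmuter (1995) and Haase,
Kunstmann and Vogt (2016).

In the two scalings studied by Vir\'ag we get the following. The implied
constants now depend on the fixed parameters.

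\begin{cor}[Exponential growth]\label{exp}
Fix $K>0$, $g>1$ and $1<a<(g+1)/(g-1)$. Over graphs with $w_z/w_o\le Kg^n$,
\[
 \sup\pr(T\le an)\asymp n^{-1/2}e^{-nI_g(a)} .
\]
\end{cor}

\begin{cor}[Polynomial growth]\label{poly}
Fix $K,a>0$ and $p>-2$ with $\mu_0:=a(p+2)/2<1$. Over graphs with
$w_z/w_o\le Kn^p$,
\[
 \sup\pr\Big(T\le\frac{an^2}{\log n}\Big)\asymp
 n^{-(1-\mu_0)^2/(2a)}(\log n)^{\mu_0-3/2}.
\]
If loops at $o$ are excluded, the ratio of the two sides tends to
\[
 \frac{(1+\mu_0)^{\mu_0}}{1-\mu_0^2}\sqrt{\frac a{2\pi}}\,
 \big(a\sqrt K\big)^{1-\mu_0}.
\]
\end{cor}

Section \ref{s outline} sets up the argument. Sections \ref{s edge} and
\ref{s Laplace} prove Proposition \ref{complex} and its refinements.
Section \ref{s upper} derives the upper bounds of Theorem \ref{main}, and
Section \ref{s fast} constructs the paths for the lower bounds. The
corollaries are proved in Section \ref{s growth}.

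\section{Outline of the proof}\label{s outline}

Identify $z$ to one vertex, delete its loops, and discard the vertices
that can be reached from $o$ only through $z$. This preserves $T$, $r$
and $w_o$ and does not increase $w_z$. Put $D=V\setminus\{z\}$ and
$|x|=\dist(o,x)$. Every neighbor $x$ of $z$ has $|x|\ge n$.

The kernel of the walk killed at $z$ has spectrum in $(-1,1)$. For complex
$\zeta$ outside this interval, let $u:D\to\mathbb C$ solve
\begin{equation}\label{green}
 \zeta w_xu(x)-\sum_{y\in D}w(x,y)u(y)=\one(x=o).
\end{equation}
For large $\zeta$ we have $w_xu(x)=\sum_j\zeta^{-j-1}\pr(X_j=x,\,T>j)$,
where $X$ is the walk. Hence
\begin{equation}\label{cauchy}
 S(\zeta)=\sum_xw(x,z)u(x),\qquad
 \pr(T=j+1)=\frac1{2\pi i}\oint\zeta^jS(\zeta)\,d\zeta .
\end{equation}
We will bound $|S|$ on the ellipse through the saddle points of the
corresponding integral for $T'$. Near those points the phase of that
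integrand is almost constant, so taking absolute values costs nothing in
the limit.

Fix $b\ge0$ and $\alpha\ge b$ with $\alpha>0$. Until Section
\ref{s upper}, where we choose $\tanh\alpha=n/m$, the letters $v,\mu$
stand for $v=\tanh\alpha$ and $\mu=\tanh b/v\in[0,1]$. For
$\omega=\alpha+it$ put
\[
 \zeta=\frac{\cosh\omega}{\cosh b},\qquad
 \zeta_0=\frac{\cosh\alpha}{\cosh b},\qquad
 e^{i\phi}=\frac{\sinh\omega}{|\sinh\omega|},\qquad
 k=\frac{\sinh^2\alpha}{\sinh^2\alpha+\sin^2t}.
\]
The outer normal of the ellipse is $e^{i\phi}$, so
$h=\re(e^{-i\phi}\zeta)$. From
$|\sinh\omega|^2=\sinh^2\alpha+\sin^2t$ we find
\begin{equation}\label{geom}
 h=\sqrt k\,\zeta_0,\qquad \frac{|d\zeta|}h=\frac vk\,dt,\qquad
 \sin^2\phi=(1-k)\cosh^2\alpha ,
\end{equation}
and therefore
\begin{equation}\label{gap}
 1-h^{-2}\cos^2\phi=v^2(k^{-1}-\mu^2)\cosh^2b\ge0 .
\end{equation}
The quantity to be bounded is
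\[
 R=h\,|S(\zeta)|\,e^{n(\alpha-b)} .
\]
We use an $\ell^q$ estimate whose exponent varies along the ellipse:
\[
 \nu=k\mu,\qquad \theta=\frac{1-\nu}2,\qquad q=\frac1{1-\theta}\in[1,2].
\]
Note that $q\nu=2-q$ and $q\theta=q-1$. If $q=1$, then $\alpha=b$ and
$\zeta=\pm1$, so $R\le1$ trivially. In the next two sections we assume
$q>1$.

\section{An inequality on edges}\label{s edge}

\begin{lem}\label{two}
For all real $s$,
\begin{align*}
 |\cosh(\alpha+\nu s+i\phi)|&\le h\,[\cosh(b+s)-(1-\mu)(\cosh s-1)],\\
 |\cosh(\nu s+i\phi)|&\le h\,[\cosh s-(1-\mu)(\cosh s-1)].
\end{align*}
\end{lem}

\begin{proof}
For real $A$ we have $|\cosh(A+i\phi)|^2=\cosh^2A-\sin^2\phi$. Let
$A\in\{0,\alpha\}$. By (\ref{geom}) and the convexity of $\cosh^2$,
\[
 |\cosh(A+k\mu s+i\phi)|^2\le\cosh^2(A+k\mu s)-(1-k)\cosh^2A
 \le k\cosh^2(A+\mu s).
\]
By convexity again, $\cosh(A+\mu s)\le(1-\mu)\cosh A+\mu\cosh(A+s)$.
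For $A=0$ this proves the second claim, as $\sqrt k\le h$. For $A=\alpha$
the last expression equals
$\zeta_0[\cosh(b+s)-(1-\mu)(\cosh s-1)\cosh b]$, because
$\mu\tanh\alpha=\tanh b$. This proves the first claim.
\end{proof}

Given a real function $\chi$ on $D$, define
\[
 \eta=e^{-i\phi}e^{q\chi}|u|^{q-2}\bar u,\qquad \Phi=(e^\chi|u|)^{q/2},
\]
with $\eta=0$ where $u=0$, and
\[
 Q(x,y)=h\Phi(x)^2+h\Phi(y)^2-\re[\eta(x)u(y)+\eta(y)u(x)].
\]
Multiply (\ref{green}) by $\eta(x)$, sum over $x$ and take real parts:
\begin{equation}\label{identity}
 \re\eta(o)=h\sum_xw(x,z)\Phi(x)^2+\frac12\sum_{x,y\in D}w(x,y)Q(x,y).
\end{equation}
In bounding $Q(x,y)$ we may assume $u(x)u(y)\ne0$, by continuity. Put
$e^\ell=\Phi(x)/\Phi(y)$ and $A=\chi(y)-\chi(x)+\nu\ell$, and let $\gamma$
be the argument of $u(y)/u(x)$. Then
\[
 \eta(x)u(y)+\eta(y)u(x)
 =\Phi(x)\Phi(y)\,e^{-i\phi}(e^{-A+i\gamma}+e^{A-i\gamma}).
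\]
Conjugating the second term does not change the real part. So, for any
real value of $\phi$,
\begin{equation}\label{cross}
 \re[\eta(x)u(y)+\eta(y)u(x)]\le2\Phi(x)\Phi(y)\,|\cosh(A+i\phi)| .
\end{equation}

\begin{lem}\label{edge}
Let $0\le\rho\le1-\mu$ and $\rho<1$. Put $H_d=e^{bd}-\rho e^{-bd}$,
\[
 \chi(x)=\alpha|x|-\nu\log H_{|x|},\qquad
 \psi(x)=\sqrt{h\rho}\;e^{-b|x|}\Phi(x).
\]
Then $Q(x,y)\ge(\psi(x)-\psi(y))^2$ on every edge in $D$.
\end{lem}

\begin{proof}
Suppose that $|x|=d$ and $|y|=d+1$. With $s=\ell-\log(H_{d+1}/H_d)$ we
have $A=\alpha+\nu s$. Put $\rho'=\rho e^{-b(2d+1)}$. Then
\begin{align*}
 \frac{h\Phi(x)^2+h\Phi(y)^2-(\psi(x)-\psi(y))^2}{h\Phi(x)\Phi(y)}
 &=(e^b-\rho')e^s+(e^{-b}-\rho')e^{-s}+2\rho'\\
 &=2[\cosh(b+s)-\rho'(\cosh s-1)].
\end{align*}
If $|x|=|y|=d$, then $A=\nu\ell$ and the same ratio equals
$2[\cosh\ell-\rho g^{-d}(\cosh\ell-1)]$. In both cases (\ref{cross}) and
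Lemma \ref{two} give the claim.
\end{proof}

\section{Laplace domination in the complex plane}\label{s Laplace}

The first bound below contains Proposition \ref{complex}. Parts (ii) and
(iii) yield the constants $c_b$ and $c_a$, and part (iv) yields the factor
$1-g^{-n/2}$.

\begin{pro}\label{bounds}
Put $\Gamma=w_zr$ and $W=w_z/w_o$.

{\rm(i)} $R\le(\Gamma/g^n)^\theta$ and
$R\le\big(W/(\theta v^2g^n)\big)^\theta$.

{\rm(ii)} If $0<\mu<1$ and $\rho=(1-\mu)/(1+\mu)$, then
\[
 R\le(1-\rho)^{-\nu}(1-\theta)^{1-\theta}
 \Big(\frac{\theta\,\Gamma}{\rho\,(g^n-\rho)}\Big)^\theta .
\]

{\rm(iii)} Suppose that $o$ has no loop, $W\le v^2g^n$, $\mu<1$ and
$\nu\le\cos(\phi+\arg\zeta)$. Then
\[
 R\le\frac{1+v}{\sqrt k\,(1+\mu v)^\nu}\,(1-\theta)^{1-\theta}
 \Big(\frac\theta{1-\mu^2}\Big)^\theta .
\]

{\rm(iv)} If $b=0$ and $0<\eps\le\min(v,\pi/n)$, then
\[
 R\le\frac{\sqrt\Gamma-1}{1-\cos n\eps}\,e^{2n\eps^2/v}.
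\]
\end{pro}

\begin{proof}
Extend functions on $D$ by $0$ at $z$, and let
$\En(\psi)=\frac12\sum_{x,y\in V}w(x,y)|\psi(x)-\psi(y)|^2$. Dirichlet's
principle gives $\En(\psi)\ge|\psi(o)|^2/r$. With $\chi,\psi$ as in Lemma
\ref{edge}, identity (\ref{identity}) yields
\[
 |\eta(o)|\ge\En(\psi)+\sum_xw(x,z)\,[h\Phi(x)^2-\psi(x)^2].
\]
For $|x|=d$ the bracket equals
$he^{qd(\alpha-b)}(g^d-\rho)^{q-1}|u(x)|^q$, and the coefficient of
$|u(x)|^q$ is nondecreasing in $d$. H\"older's inequality gives
$|S|^q\le w_z^{q-1}\sum_xw(x,z)|u(x)|^q$. So, with $U=|u(o)|$,
\begin{equation}\label{master}
 R^q\Big(\frac{g^n-\rho}{hw_z}\Big)^{q-1}\le
 (1-\rho)^{-q\nu}\Big(U^{q-1}-\frac{h\rho}rU^q\Big).
\end{equation}

(i) Taking $\rho=0$ gives $R\le(hw_zU/g^n)^\theta$. Let $\varrho$ be the
spectral measure of the killed walk at $o$. Its moments
$p_j=\pr(X_j=o,\,T>j)$ lie in $[0,1]$ and sum to $w_or$. We have
$|\zeta-y|\ge h-y\cos\phi$ for real $y$, and $h\ge|\cos\phi|$ by
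(\ref{gap}). Thus
\[
 hw_oU\le\int\frac{h\,d\varrho(y)}{h-y\cos\phi}
 \le\sum_{j\ge0}p_j\Big(\frac{|\cos\phi|}h\Big)^j .
\]
The sum is at most $w_or$. It is also at most $1/(\theta v^2)$, since
(\ref{gap}) implies
$1-|\cos\phi|/h\ge v^2(1-k\mu)/2=\theta v^2$.

(ii) Apply to (\ref{master}) the elementary inequality
\begin{equation}\label{max}
 U^{q-1}-\lambda U^q\le(1-\theta)(\theta/\lambda)^{q-1}
 \qquad(U\ge0,\ \lambda>0).
\end{equation}

(iii) Take $\rho=0$, and repeat the derivation of (\ref{master}), summing
(\ref{green}) only over $x\ne o$. Let $\langle\cdot\rangle$ denote the
average with weights $w(o,y)/w_o$. It is supported on $|y|=1$. Now write
$U=\langle|u|^q\rangle^{1/q}$ and $u^*=|u|^{q-2}\bar u$. We obtain
\begin{equation}\label{first}
 e^{-q(\alpha-\nu b)}R^q\Big(\frac{g^n}{hw_z}\Big)^{q-1}
 \le w_o\re[e^{-i\phi}\langle u^*\rangle u(o)]-w_ohU^q .
\end{equation}
By (\ref{green}), $u(o)=(\langle u\rangle+1/w_o)/\zeta$. The term $1/w_o$
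contributes at most $U^{q-1}/|\zeta|\le U^{q-1}/h$ to the right side. For
the other term put $\phi'=\phi+\arg\zeta$. As $\nu\le\cos\phi'$,
\[
 |\cosh(\nu\ell+i\phi')|^2=\cos^2\phi'+\sinh^2\nu\ell
 \le\cos^2\phi'\cosh^2\ell .
\]
Average (\ref{cross}), with $\chi=0$ and $\phi'$ in place of $\phi$, over
$x$ and $y$. This gives
$\re[e^{-i\phi'}\langle u^*\rangle\langle u\rangle]\le U^q\cos\phi'$.
Moreover,
\[
 \frac{\cos\phi'}{|\zeta|}
 =\frac{\cos(\phi+\arg\zeta)\cos(\phi-\arg\zeta)}h\le\frac{\cos^2\phi}h .
\]
By (\ref{gap}), the right side of (\ref{first}) is therefore at most
$h^{-1}(U^{q-1}-\lambda U^q)$ with $\lambda=w_oh^2v^2(1-\mu^2)\cosh^2b$.
Now use (\ref{max}) and the identity
\[
 \frac{e^{\alpha-\nu b}}{h\,(\cosh b)^{2\theta}}
 =\frac{1+v}{\sqrt k\,(1+\mu v)^\nu}.
\]

(iv) Here $\nu=0$, $q=2$ and $h^2=\cosh^2\alpha-\sin^2\phi$. Since
$\eps\le v$, we can define $\alpha'\ge0$ by
$\cosh\alpha'=\cosh\alpha\cos\eps$. Then
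$|\cosh(\alpha'+i\phi)|\le h\cos\eps$. Concavity of $\tanh$ gives
$(\alpha-\alpha')v/2\le-\log\cos\eps\le\eps^2$.

Take $\chi(x)=\alpha'(|x|\wedge n)$ and
$\psi(x)=\Phi(x)e^{i\eps(|x|\wedge n)}$. By (\ref{cross}) and
$|\cos\phi|\le h$, every edge in $D$ has
$Q(x,y)\ge h|\psi(x)-\psi(y)|^2$. So (\ref{identity}) gives
$h\En(\psi)\le U:=|u(o)|$. In particular $U>0$, since $u\not\equiv0$.

Let $\mathcal V$ be the voltage of the unit current from $o$ to $z$. Then
$\En(\psi,\mathcal V)=U$ and $\En(\psi,\one_D)=e^{in\eps}Z$, where
$Z=\sum_xw(x,z)\Phi(x)\ge e^{n\alpha'}|S|$. We also have
$\En(\mathcal V)=r$, $\En(\one_D)=w_z$ and $\En(\mathcal V,\one_D)=1$. The
Cauchy--Schwarz inequality for $\psi$ and
$\sqrt{w_z}\,\mathcal V-\sqrt r\,\one_D$ gives
\[
 2(1-\cos n\eps)\sqrt\Gamma\,UZ
 \le\big|\sqrt{w_z}\,U-\sqrt r\,e^{in\eps}Z\big|^2
 \le\frac Uh\,\big(2\Gamma-2\sqrt\Gamma\big).
\]
The claim follows, because $R\le hZe^{n(\alpha-\alpha')}$.
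\end{proof}

\section{Proof of the main theorem: upper bounds}\label{s upper}

Call $m$ {\bf admissible} if $n\le m\le n^2$, $m\equiv n\pmod2$ and
$m\le\ev T'$. For admissible $m$ we choose $\tanh\alpha=n/m$, with
$\alpha=\infty$ if $m=n$. Then $\alpha\ge b$, and $v,\mu$ have their
meaning from the introduction. The ballot theorem gives
\begin{equation}\label{ballot}
 f(m)=\frac nm\,\frac{e^{bn}}{\cosh^mb}\,p(m,n),\qquad
 p(m,n)=2^{-m}\binom m{(m+n)/2}.
\end{equation}
For $m>n$ let $\sigma^2=m(1-v^2)\in[m-n,2(m-n)]$. By Stirling's formula,
\begin{equation}\label{stirling}
 p(m,n)=\frac\kappa\sigma\,e^{-n\alpha}\cosh^m\alpha ,
\end{equation}
where $\kappa\asymp1$, and $\kappa\to\sqrt{2/\pi}$ as $m-n\to\infty$. In
terms of $\xi=\sigma\sin t$,
\begin{equation}\label{xi}
 |\zeta/\zeta_0|^2=1-\xi^2/m,\qquad 1/k=1+\xi^2m/n^2 .
\end{equation}
By the {\bf windows} we mean the two arcs, about $t=0$ and $t=\pi$, on
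which $|\xi|$ is at most an arbitrary fixed number. Under (\ref{limit}) we
have $v^2(m-n)\to\infty$, so $v\sigma\to\infty$. On the windows, therefore,
\begin{equation}\label{window}
 \frac{\cosh\omega}{\cosh\alpha}=\cos t+iv\sin t\to\pm1,\qquad
 \frac{\sinh\omega}{\sinh\alpha}=\cos t+\frac iv\sin t\to\pm1 .
\end{equation}
In particular $k\to1$ and $\cos(\phi+\arg\zeta)\to1$ there.

\begin{lem}\label{invert}
{\rm(i)} Let $m$ be admissible. If $R\le M$ on all the ellipses with
parameter at least $\min(\alpha,b+1)$, then
$\pr(m\le T\le m+2)\le CMf(m)$.

{\rm(ii)} Assume {\rm(\ref{limit})}. If $R\le CM$ on the ellipse with
parameter $\alpha$, and $R\le(1+o(1))M$ on the windows, then
$\pr(m\le T\le m+1)\le(1+o(1))Mf(m)$.
\end{lem}

\begin{proof}
Let $m>n$. Formulas (\ref{cauchy}), (\ref{geom}) and
(\ref{ballot})--(\ref{xi}) give
\[
 \frac{\pr(m\le T\le m+1)}{f(m)}\le\frac1{2\pi\kappa}\int_0^{2\pi}
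 R\,\frac{|\zeta+1|}{\zeta_0}\Big(1+\frac{m\xi^2}{n^2}\Big)
 e^{-\xi^2(m-1)/(2m)}\,\sigma\,dt .
\]
The integrand is at most $CM(1+\xi^2)e^{-\xi^2/4}\sigma$, so the right
side is at most $CM$. Under the hypotheses of (ii), dominated convergence
shows that the half circles about $0$ and $\pi$ contribute at most
$M(1\pm1/\zeta_0)/2+o(M)$. Their sum proves (ii).

Next we bound $\pr(T=m+2)$. If $\alpha\le b+1$, the same integral works,
with an extra factor $\zeta_0\le e^{\alpha-b}\le e$. Otherwise we replace
$S$ in (\ref{cauchy}) by
\[
 S_1(\zeta)=\tfrac12\big(S(\zeta)+(-1)^nS(-\zeta)\big).
\]
This function has the same coefficient of $\zeta^{-m-2}$, and it is
$O(\zeta^{-n-2})$ at infinity because $T>n$. On the ellipse with parameter
$b+1$ we have $h\ge\sinh(b+1)/\cosh b\ge1$, so $|S_1|\le Me^{-n}$. Apply
the maximum principle to $S_1e^{(n+2)(\omega-b)}$ outside that ellipse. On
$\re\omega=\alpha$ we get
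\[
 |\zeta S_1|\le e^2M\zeta_0\,e^{(n+2)(b-\alpha)}
 \le e^2Mh^{-1}e^{n(b-\alpha)} .
\]
So $\pr(T=m+2)\le CMf(m)$ as before.

For $m=n$ use the same bounds on $S$ and $S_1$ and let the parameter
$\alpha$ tend to infinity. Then $v/k\to1$ and
$\zeta_0^ne^{n(b-\alpha)}\to f(n)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}(i)]
Suppose that $\mu\le1$. We apply Lemma \ref{invert}(i) to each admissible
$j\le m$. Under (b), Proposition \ref{bounds}(i) allows $M=1$. Under (a),
every parameter $\alpha'$ that occurs has $\tanh\alpha'\ge(n/m)\tanh1$, so
$R\le(2/\theta)^\theta\le2$. Summing over $j$ gives
$\pr(T\le m+1)\le CF(m)$.

If $\mu\ge1$, then $F(m)\ge c$ and this inequality is trivial. Indeed,
$T'\le m$ whenever the number of left steps up to time $m$ is at most its
mean. That event has probability at least $c$. If the mean is large this
follows from the Berry--Esseen theorem, and otherwise there is no left
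step with probability at least $c$.

It remains to gain the factor $1-g^{-n/2}$ under (b) when $g^n\le2$. Run
the argument with $b=0$, using Proposition \ref{bounds}(iv) with
$\eps=1/(2n)$. This allows $M=C(g^{n/2}-1)$. Since $F(m)$ is increasing in
$g$, the result follows.
\end{proof}

Say that an admissible $j\le m$ is {\bf near $m$} if $(j-n)/(m-n)\to1$.
The next lemma shows that only these times matter in part (ii).

\begin{lem}\label{near}
Under {\rm(\ref{limit})}, $\pr(T'\le m-\delta(m-n))=o(F(m))$ for each
$\delta\in(0,1)$.
\end{lem}

\begin{proof}
By (\ref{ballot}) and $\cosh^2b\le m^2/(m^2-n^2)$,
\begin{equation}\label{ratio}
 \frac{f(j-2)}{f(j)}=\frac{(j^2-n^2)\cosh^2b}{(j-1)(j-2)}
 \le\big(1+O(1/j)\big)\Big(1-\frac{n^2}{j^2}\,\frac{m-j}{m-n}\Big)
\end{equation}
for admissible $j\le m$. If $j\le m-\delta(m-n)/2$, this is eventually at
most $1-\delta v^2/4$. Shift each time $j\le m-\delta(m-n)$ upward by
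$\lfloor\delta(m-n)/4\rfloor$ steps of size two. Since
$v^2(m-n)\to\infty$, this multiplies $f(j)$ by a factor that tends to
infinity uniformly.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}(ii)]
Condition (a) for $m$ implies (a) for all $j\le m$, and $c_a,c_b$ are
continuous and positive on $(v,\mu)\in[0,1]^2$. By Lemma \ref{near} and
the upper bounds in part (i), it suffices to prove the claim with
$\pr(m\le T\le m+1)$ and $f(m)$ in place of $\pr(T\le m+1)$ and $F(m)$.
We can then sum over the times near $m$.

Passing to a subsequence, assume that $v$, $\mu$ and $g^{-n}$ converge. We
check the hypothesis of Lemma \ref{invert}(ii) using Proposition
\ref{bounds}. We already know that $R\le2$. On the windows,
$\nu-\mu\to0$.

If $\mu\to1$, then $c_a,c_b\to1$, and $g^n\to\infty$ because
$nb\ge\mu n^2/m$. On the windows $\theta\to0$, so part (i) of the
proposition gives $R\le1+o(1)$.

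Let $\lim\mu<1$. Under (a) with no loop at $o$, part (iii) gives
$R\le c_a+o(1)$ on the windows. Under (b) with $g^n\to\infty$, part (ii)
gives $R\le c_b+o(1)$ there. To see this, note that
$(1-\rho)^{-\nu}\le((1+\mu)/2\mu)^\mu$, and that $1-\theta$ and
$\theta/\rho$ are both $(1+\mu)/2+o(1)$.

Finally, assume (b) with $g^n$ bounded. Then $\mu\to0$, $c_b\to1/2$ and
$\cosh^mb\to1$. So by (\ref{ballot}) the value of $f(m)$ for the unbiased
walk is asymptotic to $g^{-n/2}f(m)$. Apply Lemma \ref{invert}(ii) with
$b=0$. Part (iv) with $\eps=\pi/n$ allows $M=(g^{n/2}-1)/2$, as required.
\end{proof}

\section{Fast paths: the lower bounds}\label{s fast}

We use paths with vertices $o=0,1,\dots,n+1=z$. On such a path
$S(\zeta)=\varphi_0/\varphi_{n+1}$ for any nonzero solution of
\begin{equation}\label{harm}
 \zeta w_d\,\varphi_d=\sum_{d'}w(d,d')\varphi_{d'},\qquad 0\le d\le n .
\end{equation}
One computation serves both examples. For $x=\cosh\omega$ and
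$\lambda\in[0,1]$ put
\[
 \tau=v\coth\omega,\qquad \tau_1=\lambda\tau+(1-\lambda)/\tau,\qquad
 Y_d=\cosh d\omega+\tau_1\sinh d\omega .
\]
Then $Y_{d+1}+Y_{d-1}=2xY_d$. The function
$\Delta_N(x):=(1+v)xY_N-Y_{N-1}$ equals
\begin{equation}\label{Delta}
 \tfrac12\sinh\omega\,\big[(1+\tau)(1+\tau_1)e^{N\omega}
 -(1-\tau)(1-\tau_1)e^{-N\omega}\big].
\end{equation}

\begin{lem}\label{saddle}
Assume {\rm(\ref{limit})}, let $j$ be near $m$, and let $(L,N)$ be $(j,n)$
or $(j-1,n-1)$. Then, for a contour surrounding $[-1,1]$ and uniformly in
$\lambda$,
\[
 J(L,N):=\frac1{2\pi i}\oint\frac{x^L\,dx}{\Delta_N(x)}\sim\frac12\,p(L,N).
\]
\end{lem}

\begin{proof}
For $\re\omega>0$ both $\tau$ and $\tau_1$ have positive real part. Hence
$\Delta_N\ne0$, and $B=e^{N\omega}\sinh\omega/\Delta_N$ satisfies
$|B|\le2/(1-e^{-2N\re\omega})$. Integrate over $\omega=\alpha'+it$, where
$\tanh\alpha'=N/L\sim v$:
\[
 J(L,N)=\frac1{2\pi}\int_0^{2\pi}B\,e^{-N\omega}\cosh^L\omega\,dt .
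\]
Without $B$ this expression equals $p(L,N)$. By (\ref{stirling}) and
(\ref{xi}), the integral of $|e^{-N\omega}\cosh^L\omega|$ is
$O(p(L,N))$, and an arbitrarily small part of it lies outside wide
windows. The factor $B$ is bounded, since $N\alpha'\to\infty$. On the
windows $\tau,\tau_1\to1$ by (\ref{window}), so $B\to1/2$.
\end{proof}

\begin{eg}[Condition (a)]\label{ega}
Like Vir\'ag's fast paths, this one has geometric weights except on its
two end edges. Assume (\ref{limit}). For $b_1\in[0,b]$ write
$\Lambda=\cosh b_1$ and $v_1=\tanh b_1$. By the intermediate value theorem
we can choose $b_1$ so that
\begin{equation}\label{b1}
 e^{(n-1)b_1}\Lambda(v+v_1)=ve^{nb}.
\end{equation}
Set $w(d,d+1)=e^{(2d+1)b_1}$ for $1\le d<n$, and
\[
 w(0,1)=\frac{e^{2b_1}}{\Lambda(v+v_1)},\qquad
 w(n,n+1)=e^{2nb_1}\Lambda(v+v_1).
\]
Then $w_z/w_o=v^2g^n$. Take $x=\Lambda\zeta$ and $\lambda=v_1/(v+v_1)$.
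Equations (\ref{harm}) are solved by
\[
 \varphi_0=\varphi_1/\zeta,\qquad
 \varphi_d=e^{-db_1}Y_{d-1}\quad(1\le d\le n),\qquad
 \varphi_{n+1}=e^{nb_1}\Delta_{n-1}/w_z .
\]
At vertex $1$ this follows from
$(\zeta-1/\zeta)/\Lambda=x(\tanh^2\omega-v_1^2)$, and at vertex $n$ from
$w_n=(1+v)\Lambda e^{2nb_1}$. Thus
$S(\zeta)=ve^{nb}/(\zeta\Delta_{n-1}(\Lambda\zeta))$.

Let $j$ be near $m$. Since $p(j-1,n-1)=(1+n/j)p(j,n)$, Lemma \ref{saddle}
gives
\[
 \pr(T=j+1)=ve^{nb}\Lambda^{-j}J(j-1,n-1)
 \sim\frac{1+v}2\Big(\frac{\cosh b}{\cosh b_1}\Big)^jf(j).
\]
By (\ref{b1}), $e^{n(b-b_1)}=(v+v_1)/(v+vv_1)\le2$. So on $[b_1,b]$ the
function $\tanh$ equals $\mu v+O(1/n)=(\mu+o(1))v$. It follows that
\[
 e^{n(b-b_1)}\sim\frac{1+\mu}{1+\mu v},\qquad
 \Big(\frac{\cosh b}{\cosh b_1}\Big)^j\sim e^{\mu n(b-b_1)} .
\]
Hence $\pr(T=j+1)\sim c_af(j)$. With Lemma \ref{near}, this completes the
proof of Theorem \ref{main}(ii) for $P_a^\circ$.
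\end{eg}

\begin{eg}[Condition (b)]\label{egb}
For the moment let $v$ be any number in $[\tanh b,1]$, and take
$\lambda=1$. Then $Y_d=\cT_d+vx\,\cU_{d-1}$, where $\cT,\cU$ are the
Chebyshev polynomials. By the three-term recurrence, the zeros of the
$Y_d$ are real, symmetric and interlacing. Let $\Lambda$ be the largest
solution of $Y_n(\Lambda)=e^{nb}$. Then $\Lambda>0$, and
$y_d:=Y_d(\Lambda)>0$ for $0\le d\le n$. Also $\Lambda\le\cosh b$, because
$Y_n$ increases on $[1,\infty)$ and $Y_n(\cosh b)\ge e^{nb}$. Set
\[
 w(d,d+1)=y_dy_{d+1}\quad(0\le d<n),\qquad w(n,n+1)=y_n\Delta_n(\Lambda).
\]
The Wronskian identity $\cU_dY_d-\cU_{d-1}Y_{d+1}=1$ and formula
(\ref{Delta}) give
\[
 \sum_{d<n}\frac1{y_dy_{d+1}}=\frac{\cU_{n-1}(\Lambda)}{y_n},\qquad
 \Delta_n\,\cU_{n-1}=Y_n^2-1 .
\]
So the last weight is positive, and $w_zr=y_n^2=g^n$.

With $x=\Lambda\zeta$, equations (\ref{harm}) are solved by
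$\varphi_d=Y_d(x)/y_d$ for $d\le n$ and
$\varphi_{n+1}=\Delta_n(x)/\Delta_n(\Lambda)$. Thus
$\pr(T=j+1)=\Delta_n(\Lambda)\Lambda^{-j-1}J(j,n)$. For $j\ge n$ of the
parity of $n$, this reads
\begin{equation}\label{three}
 \frac{\pr(T=j+1)}{f(j)}=
 \frac{1-g^{-n}}{1-g^{-n/2}\cT_n(\Lambda)}\cdot
 \Big(\frac{\cosh b}\Lambda\Big)^j\cdot\frac{vj\,J(j,n)}{n\,p(j,n)} .
\end{equation}
The first factor is at least $1-g^{-n/2}$, as $\cT_n(\Lambda)\ge-1$. The
second is at least $1$.

Now assume (\ref{limit}), take $v=n/m$, and let $j$ be near $m$. The third
factor tends to $1/2$ by Lemma \ref{saddle}. We may assume that $\mu$
converges. If $\mu\to0$, then $c_b\to1/2$, and (\ref{three}) is at least
$(c_b-o(1))(1-g^{-n/2})$.

Otherwise $nb\to\infty$, and for fixed $s$
\[
 Y_n(\cosh(b-s/n))\sim e^{nb-s}\,\frac{1+\mu}{2\mu}.
\]
So $\Lambda=\cosh b_1$, where $e^{n(b-b_1)}\sim(1+\mu)/(2\mu)$. The first
factor in (\ref{three}) is then asymptotic to $1+\mu$. As in Example
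\ref{ega}, the second is asymptotic to $((1+\mu)/2\mu)^\mu$. The product
of the three is asymptotic to $c_b$. With Lemma \ref{near}, this completes
the proof of Theorem \ref{main}(ii).
\end{eg}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}(i)]
Multiplying the last weight of a path by $\eps\le1$ multiplies $w_z/w_o$
and $w_zr-1$ by $\eps$. It multiplies the probability of each trajectory
stopped at $z$ by at least $\eps$. Also, $F(m)$ is increasing in $g$. It
therefore suffices to treat $g^n\ge2$, and to find a path with
$\pr(T\le m+1)\ge cF(m)$ that satisfies (a), respectively (b), up to an
absolute factor.

We may assume that $m$ is admissible. If its parity is wrong, lower it by
one, which does not change $F(m)$. If then $\mu>1$, lower $g$ until
$\mu=1$. We still have $F(m)\ge c$ and $g^n\ge e^{2n^2/m}\ge2$.

By the two examples, there is an absolute constant $K$ such that the paths
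exist whenever $m-n\ge K$ and $n^2/m\ge K$. If $m>n^2/K$ and $n$ is large,
use the paths for the largest admissible $m'\le n^2/K$. Here $m'\asymp m$,
and $F(m')\ge c$ by comparison with the unbiased walk.

In the remaining cases $m-n$ is bounded by an absolute constant. Use the
path of Example \ref{egb} with $1$ in place of $v$. It satisfies (b). It
also satisfies (a) up to an absolute factor, since $w_z/w_o\le w_zr$. Now
$\Delta_n=\cU_{n+1}=\det(2x-\mathcal A)$, where $\mathcal A$ is the
adjacency matrix of the path $0,\dots,n$. By Cramer's rule,
$2^{j+1}J(j,n)$ counts the walks of $j$ steps from $0$ to $n$ in this
path. For $j=n+2s$, repeating edges produces
$\binom{n+s-1}s\ge n^s/s!$ such walks, while $2^jp(j,n)\le j^s/s!$. As $s$
is bounded, (\ref{three}) is at least $c$ for all admissible $j\le m$.
Summing over $j$ finishes the proof.
\end{proof}

\section{Graphs of exponential and polynomial growth}\label{s growth}

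Assume (\ref{limit}), with $\mu$ bounded away from $1$. For $j$ near $m$,
the equality in (\ref{ratio}) gives
$1-f(j-2)/f(j)\sim v^2(1-\mu^2)\cosh^2b$. Summing a geometric series and
using Lemma \ref{near} and (\ref{stirling}), we get
\begin{equation}\label{tail}
 F(m)\sim\sqrt{\frac2\pi}\;
 \frac{e^{-nI_g(m/n)}}{\sigma v\,(1-\mu^2)\cosh^2b}.
\end{equation}
Here $nI_g(m/n)=n(\alpha-b)-m\log\zeta_0$ is the Chernoff exponent in
(\ref{virag}). In both corollaries we bracket the given time between two
values $m+1$ with $m\equiv n\pmod2$.

\begin{proof}[Proof of Corollary \ref{exp}]
Here $m=an+O(1)$. The hypothesis is condition (a) with $g$ replaced by
$g\,(Km^2/n^2)^{1/n}=g+O(1/n)$. These perturbations change $nI_g(a)$ by
$O(1)$, and $\sigma\asymp\sqrt n$. Apply Theorem \ref{main}(i) and
(\ref{tail}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
Here $m=an^2/\log n+O(1)$, and the hypothesis is condition (a) with
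$g^n=Kn^p(m/n)^2$. Thus
\[
 nb=\frac{p+2}2\log n+\log\frac{a\sqrt K}{\log n}+o(1).
\]
We have $\mu\to\mu_0$, $v\to0$, $mv^4\to0$ and
$\sigma v\sim\sqrt{(\log n)/a}$. Taylor expansion gives
\begin{align*}
 nI_g(m/n)&=\frac{(n-bm)^2}{2m}+o(1)\\
 &=\frac{(1-\mu_0)^2}{2a}\log n-(1-\mu_0)\log\frac{a\sqrt K}{\log n}+o(1).
\end{align*}
Substitute this in (\ref{tail}). Both claims now follow from Theorem
\ref{main}, since $c_a\to(1+\mu_0)^{\mu_0}/2$.
\end{proof}

\section*{References}
\def\labelenumi{[\arabic{enumi}]}
\begin{enumerate}
\item Bahadur, R. R. and Ranga Rao, R. (1960) On deviations of the sample
mean. {\it Ann. Math. Statist.} {\bf 31}, 1015--1027.
\item Bauer, F., Hua, B. and Yau, S.-T. (2017) Sharp
Davies--Gaffney--Grigor'yan lemma on graphs. {\it Math. Ann.} {\bf 368}.
arXiv:1604.01911.
\item Carne, T. K. (1985) A transmutation formula for Markov chains.
{\it Bull. Sci. Math.} {\bf 109}, 399--405.
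\item Chiclana, R. (2026) Nonconcentration of hitting times for random
walks on graphs. arXiv:2605.17513.
\item Combes, J. M. and Thomas, L. (1973) Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators. {\it Comm. Math.
Phys.} {\bf 34}, 251--270.
\item Davies, E. B. (1987) Explicit constants for Gaussian upper bounds on
heat kernels. {\it Amer. J. Math.} {\bf 109}, 319--333.
\item Haase, M., Kunstmann, P. C. and Vogt, H. (2016) On the numerical
range of generators of symmetric $L_\infty$-contractive semigroups.
arXiv:1603.08862.
\item Liskevich, V. A. and Perelmuter, M. A. (1995) Analyticity of
submarkovian semigroups. {\it Proc. Amer. Math. Soc.} {\bf 123},
1097--1104.
\item Norris, J., Peres, Y. and Zhai, A. (2017) Surprise probabilities in
Markov chains. {\it Combin. Probab. Comput.} {\bf 26}, 603--627.
\item Peyre, R. (2008) A probabilistic approach to Carne's bound.
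{\it Potential Anal.} {\bf 29}, 17--36.
\item Varopoulos, N. Th. (1985) Long range estimates for Markov chains.
{\it Bull. Sci. Math.} {\bf 109}, 225--252.
\item Vir\'ag, B. (2002) Fast graphs for the random walker. {\it Probab.
Theory Relat. Fields} {\bf 124}, 50--72. arXiv:math/0102200.
\end{enumerate}

\end{document}
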